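\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\head}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{The exact derivative loss for abstract wave equations with singular bounds of any order on the propagation speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a strictly hyperbolic abstract wave equation with a time-dependent propagation speed. The derivatives of the speed, up to any given order, are bounded by arbitrary nonincreasing functions that may blow up at the initial time.

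We determine the maximal growth of the energy at high frequency, including the leading constant. It is the time integral of the maximal Lyapunov exponent of an oscillator with frozen constraints. This gives the exact number of derivatives lost in every such class, and this loss occurs for a residual set of speeds. For speeds that are continuous at the initial time we obtain a second exact formula, which is elementary in the case of two derivatives.

In particular, we compute the loss in the theorem of Ghisi and Gobbino that balances the first two derivatives, and we show that their condition is also necessary. In the limit case of Colombini, Del Santo and Reissig the loss is positive for generic speeds, but arbitrarily small for every continuous one.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:} 35L90 (35B30, 35B65, 34D08).

\medskip
\noindent{\bf Key words:} wave equation, propagation speed, derivative loss, parametric resonance, Lyapunov exponent, residual set.
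\end{abstract}

\section{Introduction}

Given a nonnegative self-adjoint operator $A$ on a real Hilbert space $\HH$, we study in a time interval $[0,T]$ the problem
\begin{equation}
u''(t)+c(t)Au(t)=0,\qquad u(0)=u_0,\quad u'(0)=u_1,
\label{eq:main}
\end{equation}
modeled on $u_{tt}=c(t)\Delta u$. The ``propagation speed'' $c$ always satisfies
\begin{equation}
0<\mu_1\le c(t)\le\mu_2 ,
\label{eq:sh}
\end{equation}
where $\mu_1<\mu_2$ are fixed. We assume that $A$ is unbounded, and we write $\Sigma$ for the spectrum of $A^{1/2}$.

\head{Derivative loss}
Since the work of F.~Colombini, E.~De Giorgi and S.~Spagnolo~\cite{DGS}, it is known that oscillations of $c$ can make solutions less regular than their data. Let $\HH^s$ be the scale of spaces with norms $\|u\|_s:=\|(1+A)^{s/2}u\|$.

\begin{defn}[Derivative loss]
The \emph{derivative loss} $\delta(c)\in[0,+\infty]$ is the infimum of all $\delta\ge0$ for which there is a constant $M$ such that all solutions satisfy
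\[
\|u(t)\|_{1-\delta}+\|u'(t)\|_{-\delta}\le M(\|u_0\|_1+\|u_1\|_0)\qquad\forall t\in[0,T].
\]
\end{defn}

We count derivatives, so that our $\delta$ is twice the exponent of $A$ used in~\cite{GG1}. For $\lambda\ge1$, consider the equation and the energy
\begin{equation}
u_\lambda''+\lambda^2c(t)u_\lambda=0,\qquad E_\lambda:=(u_\lambda')^2+\lambda^2u_\lambda^2 .
\label{eq:ode}
\end{equation}
Let $G(c,\lambda)$ be the supremum of $\log(E_\lambda(t)/E_\lambda(0))$ over all $t\in[0,T]$ and all nontrivial solutions. The spectral theorem gives
\begin{equation}
\delta(c)=\limsup_{\Sigma\ni\lambda\to+\infty}\frac{G(c,\lambda)}{2\log\lambda}.
\label{eq:spectral}
\end{equation}

\head{Speeds with a singularity at the initial time}
T.~Yamazaki~\cite{Y} proved that no loss occurs if $t|c'|$ and $t^2|c''|$ are bounded. F.~Colombini, D.~Del Santo and T.~Kinoshita~\cite{CDK} obtained a finite loss when only $t|c'|$ is bounded. F.~Colombini, D.~Del Santo and M.~Reissig~\cite{CDR} obtained a finite loss when $|c^{(j)}|\le K(|\log t|/t)^j$ for $j=1,2$ (see also~\cite{HR}). M.~Ghisi and M.~Gobbino connected the last two results as follows.

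\begin{thmbibl}[see~\cite{GG1}]\label{thm:GG}
Let $T<1$, let $\omega,\psi:(0,T]\to(0,+\infty)$ be nonincreasing, and consider the speeds of class $C^2$ in $(0,T]$ that satisfy \eqref{eq:sh} and
\begin{equation}
|c'(t)|\le\frac{\omega(t)}{t},\qquad |c''(t)|\le\frac{\omega(t)^2}{t^2}e^{\psi(t)}.
\label{eq:GG}
\end{equation}
If $\omega(t)(1+\psi(t))\le K|\log t|$ for some $K$, then the loss is finite.

If $\omega(t)\to+\infty$ and $\omega(t)\psi(t)/|\log t|\to+\infty$ as $t\to0^+$, and $A$ has an unbounded sequence of eigenvalues, then the loss is infinite for a residual subset of those speeds that are continuous at $t=0$.
\end{thmbibl}

In~\cite{GG2} the same authors treated a bound on $c'$ combined with a modulus of continuity. They found the order of magnitude of the maximal growth, with constants in the upper and lower bounds that differ by a factor larger than $128$. Derivatives of higher order were used by M.~Cicognani and F.~Hirosawa~\cite{CH}, together with a stabilization condition, and by R.~Manfrin~\cite{M}. The recent paper~\cite{GG3} derives upper bounds for $G(c,\lambda)$, up to multiplicative constants, from variational problems of any order. For coefficients that depend also on the space variables, see~\cite{CR} and the references there.

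These results identify the type of the loss, or its size up to a constant factor. They leave the following questions open.
\begin{itemize}
\item[(Q1)] How many derivatives are lost under \eqref{eq:GG}?
\item[(Q2)] What is the exact loss under general bounds on derivatives of any order?
\item[(Q3)] The positive part of Theorem~\ref{thm:GG} does not require continuity at $t=0$, while its counterexamples are continuous. Does continuity change the loss?
\end{itemize}

\head{Contribution of this paper}
We answer the three questions. Assume that $|c^{(j)}(t)|\le\theta_j(t)$ for $j=1,\dots,m$, where the $\theta_j$ are any nonincreasing functions. We prove that
\[
\sup_c G(c,\lambda)=(1+o(1))\,\lambda\int_0^T\Lambda\left(\frac{\theta_1(t)}{\lambda},\dots,\frac{\theta_m(t)}{\lambda^m}\right)dt+O(1),
\]
where $\Lambda$ is a function that depends only on $m$, $\mu_1$, $\mu_2$ (Theorem~\ref{thm:growth}). This determines the maximal loss, which is also the generic one, both with and without continuity at the origin (Theorem~\ref{thm:loss}).

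For example, take $\omega(t)=\alpha|\log t|^p$ and $\psi(t)=\beta|\log t|^{1-p}$ in \eqref{eq:GG}. If $0<p<1$, a generic continuous speed loses exactly $\alpha\beta/(2\pi c(0))$ derivatives. If $p=1$, every continuous speed has $\delta(c)=0$, whereas a generic speed without continuity has $\delta(c)>0$ (Corollary~\ref{cor:model}). We claim no novelty for the mere order of magnitude of the upper bounds, for which see~\cite{GG1,GG2,GG3}.

\head{Overview of the technique}
In the variable $s=\lambda t$, we divide time into zones according to the size of the most restrictive bound.

Where this bound is small, we use an adiabatic energy of high order built from a regularization of $c$. Regularization goes back to~\cite{DGS}, corrected energies to S.~Tarama~\cite{T} and to~\cite{M}, and the two are combined at all orders in~\cite{GG3}. Instead of estimating the error of this energy in absolute value, we show that its main part is a Fourier coefficient of $c$. A periodization argument bounds this coefficient sharply, using all the constraints at once.

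Where no bound is small, the problem is nonlinear. It belongs to the theory of maximal growth rates for linear systems with constrained parameters. For constraints on the first derivative, continuity of such rates and their approximation by periodic coefficients were studied by F.~Wirth~\cite{W1,W2}. Here we need to join an almost optimal speed to a constant without violating constraints of higher order. We do so by creating an exponentially small margin in the constraints.

The counterexamples are chains of almost optimal pieces, separated by pauses that adjust the phase. To pass from one frequency to a sequence of frequencies we follow the Baire category scheme of~\cite{GG1,GG2}.

\head{Structure of the paper}
Section~\ref{sec:statements} contains the statements. Section~\ref{sec:local} is devoted to the function $\Lambda$ and to the estimates in a single zone. The upper bounds are proved in Section~\ref{sec:above}, and the counterexamples are constructed in Section~\ref{sec:counter}. Section~\ref{sec:cor} deals with the class \eqref{eq:GG}.

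\section{Statements}\label{sec:statements}

\subsection{The local growth rate}

Fix an integer $m\ge1$, and let $\QQ:=(0,+\infty]^m$ with the product order and topology. We set
\[
\kappa:=\frac1{12m(m+1)},\qquad \ep(a):=\min\{1,a_1,\dots,a_m\}\quad\forall a\in\QQ.
\]
A function $c$ of class $C^m$ on an interval is called \emph{$a$-admissible} if it satisfies \eqref{eq:sh} and $|c^{(j)}|\le a_j$ for $j=1,\dots,m$. We denote by $U_c(s_2,s_1)$ the matrix that maps $(v,v')(s_1)$ to $(v,v')(s_2)$ for solutions of
\begin{equation}
v''(s)+c(s)v(s)=0.
\label{eq:v}
\end{equation}

\begin{defn}[Local and linearized rates]
For $a\in\QQ$, let $N(a,\ell)$ be the supremum of $\log\|U_c(\ell,0)\|^2$ over all $a$-admissible functions on $[0,\ell]$. This is nonnegative and subadditive in $\ell$, and we set
\[
\Lambda(a):=\lim_{\ell\to+\infty}\frac{N(a,\ell)}{\ell}=\inf_{\ell>0}\frac{N(a,\ell)}{\ell}.
\]
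For $\nu\in[\mu_1,\mu_2]$ and $k:=2\sqrt\nu$, we set
\begin{equation}
\Lambda_0(a;\nu):=\frac1{\sqrt\nu}\,\sup_f\ \frac k{2\pi}\int_0^{2\pi/k}f(s)\sin(ks)\,ds,
\label{eq:L0}
\end{equation}
where $f$ ranges over the $2\pi/k$-periodic functions of class $C^m$ with $|f^{(j)}|\le a_j$ for $j=1,\dots,m$.
\end{defn}

\begin{prop}[Properties of the rates]\label{prop:rate}
There is a constant $C=C(m,\mu_1,\mu_2)$ for which the following statements hold.
\begin{enumerate}
\item[(1)] The function $\Lambda$ is continuous and nondecreasing, and $C^{-1}\ep(a)\le\Lambda(a)\le C\ep(a)$.
\item[(2)] If $\min_ja_j\le1$, then $|\Lambda(a)-\Lambda_0(a;\mu_1)|\le C\ep(a)^{1+2\kappa}$.
\item[(3)] If $m=2$ and $a_1,a_2$ are finite, then
\begin{equation}
\Lambda_0(a_1,a_2;\nu)=\frac{a_2}{2\pi\nu^{3/2}}\sin\left(\min\left\{\frac{2\sqrt\nu\,a_1}{a_2},\frac\pi2\right\}\right).
\label{eq:sine}
\end{equation}
\end{enumerate}
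\end{prop}

\subsection{Exact growth of the energy}

\begin{defn}[Classes of propagation speeds]
Let $\theta_1,\dots,\theta_m:(0,T]\to(0,+\infty]$ be nonincreasing, with $\theta_m$ finite. We call $\PP$ the set of $c\in C^m((0,T])$ that satisfy \eqref{eq:sh} and
\[
|c^{(j)}(t)|\le\theta_j(t)\qquad\forall t\in(0,T],\quad\forall j=1,\dots,m.
\]
We call $\PP^0$ the set of elements of $\PP$ that extend continuously to $t=0$.
\end{defn}

We give $\PP$ the topology of convergence in $C^m([\tau,T])$ for every $\tau>0$. In $\PP^0$ we also require uniform convergence on $[0,T]$. Both spaces are completely metrizable. For the bounds \eqref{eq:GG}, $\PP^0$ is the space in which Theorem~\ref{thm:GG} gives residuality.

For $\lambda\ge1$ we set $a_\lambda(t):=(\theta_1(t)/\lambda,\dots,\theta_m(t)/\lambda^m)$ and
\begin{gather*}
F(\lambda):=\lambda\int_0^T\Lambda(a_\lambda(t))\,dt,\qquad
J(\lambda):=\lambda\int_0^T\ep(a_\lambda(t))^{1+\kappa}\,dt,\\
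I(\lambda):=\lambda\int_0^T\ep(a_\lambda(t))\,dt=\int_0^T\min\left\{\lambda,\theta_1(t),\frac{\theta_2(t)}\lambda,\dots,\frac{\theta_m(t)}{\lambda^{m-1}}\right\}dt.
\end{gather*}
Then $J\le I$, and $F$ is comparable with $I$ by Proposition~\ref{prop:rate}.

\begin{thm}[Exact growth]\label{thm:growth}
The following statements hold.
\begin{enumerate}
\item[(1)] For every $\eta>0$ there is a constant $C_\eta$ such that
\[
\Bigl|\sup_{c\in\PP}G(c,\lambda)-F(\lambda)\Bigr|\le\eta J(\lambda)+C_\eta\qquad\forall\lambda\ge1.
\]
\item[(2)] Let $\lambda_n\to+\infty$ with $F(\lambda_n)\to+\infty$. For a residual set of $c\in\PP$, the solutions of \eqref{eq:ode} with $u_\lambda(0)=0$ and $u_\lambda'(0)=1$ satisfy
\[
\limsup_{n\to+\infty}\ \min_{t\in[\tau,T]}\frac{\log E_{\lambda_n}(t)}{F(\lambda_n)}=1\qquad\forall\tau\in(0,T).
\]
\end{enumerate}
\end{thm}

If $t\theta_1(t)$ is bounded, then so is $J$. In this case statement~(1) determines the maximal amplification of the energy up to a bounded factor.

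\subsection{Exact derivative loss}

For $\rho>0$ and $\nu\in[\mu_1,\mu_2]$ we introduce the truncated integral
\[
F_\rho(\lambda;\nu):=\lambda\int_0^T\min\{\rho,\Lambda_0(a_\lambda(t);\nu)\}\,dt,
\]
and we define two numbers in $[0,+\infty]$ by
\[
\delta_*:=\limsup_{\Sigma\ni\lambda\to+\infty}\frac{F(\lambda)}{2\log\lambda},\qquad
\delta_0(\nu):=\inf_{\rho>0}\ \limsup_{\Sigma\ni\lambda\to+\infty}\frac{F_\rho(\lambda;\nu)}{2\log\lambda}.
\]

\begin{thm}[Exact loss]\label{thm:loss}
The following statements hold.
\begin{enumerate}
\item[(1)] Every $c\in\PP$ satisfies $\delta(c)\le\delta_*$, with equality on a residual subset of $\PP$.
\item[(2)] Every $c\in\PP^0$ satisfies $\delta(c)\le\delta_0(c(0))$, with equality on a residual subset of $\PP^0$.
\item[(3)] For $c$ in these residual sets, there is a solution with data in $\HH^1\times\HH^0$ such that
\[
(u(t),u'(t))\notin\HH^{1-\delta}\times\HH^{-\delta}\qquad\forall t\in(0,T],\quad\forall\delta\in[0,\delta(c)).
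\]
If $\delta(c)=+\infty$, the data can be taken in $\bigcap_s\HH^s$.
\end{enumerate}
In particular, in either class the loss is finite for all speeds if and only if $I(\lambda)=O(\log\lambda)$ as $\lambda\to+\infty$ in $\Sigma$.
\end{thm}

\subsection{The case of two derivatives}

We now return to the classes $\PP$ and $\PP^0$ defined by \eqref{eq:GG}, with $T<1$.

\begin{cor}[Necessary and sufficient condition]\label{cor:iff}
Assume that $\Sigma$ meets $[\lambda,2\lambda]$ for all large $\lambda$. The loss is finite for all speeds in $\PP$, or in $\PP^0$, if and only if at least one of the functions $\omega(t)$ and $\omega(t)(1+\psi(t))/|\log t|$ is bounded. Otherwise the loss is infinite on a residual set.
\end{cor}

\begin{cor}[Values of the loss]\label{cor:model}
Let $\omega(t)=\alpha|\log t|^p$ and $\psi(t)=\beta|\log t|^{1-p}$, with $\alpha,\beta>0$ and $p\in[0,1]$. For every unbounded $A$ the values of $\delta_*$ and $\delta_0$ are the following.
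\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{c|c|c}
 &\delta_*&\delta_0(\nu)\\ \hline
p=0&\dfrac{\alpha\beta}{2\pi\mu_1(1+\beta)}&\dfrac{\alpha\beta}{2\pi\nu(1+\beta)}\\
0<p<1&\dfrac{\alpha\beta}{2\pi\mu_1}&\dfrac{\alpha\beta}{2\pi\nu}\\
p=1&\displaystyle\frac\alpha2\int_0^{\infty}\Lambda\Bigl(\frac1x,\frac{e^\beta}{x^2}\Bigr)dx&0
\end{array}
\]
\end{cor}

\begin{rmk}[Beyond finite loss]
Theorem~\ref{thm:growth} is equally precise in the Gevrey range. If $\theta_j(t)=K_jt^{-jq}$ with $q>1$, the substitution $t=x\lambda^{-1/q}$ gives
\[
\sup_{c\in\PP}G(c,\lambda)\sim\lambda^{1-1/q}\int_0^\infty\Lambda(K_1x^{-q},\dots,K_mx^{-mq})\,dx .
\]
\end{rmk}

\begin{rmk}[What is not claimed]
We have no closed formula for $\Lambda$ when no component of $a$ is small. This range matters for $\delta_*$ in the last row of the table, and never for $\delta_0$. Moreover, $\delta(c)$ is an infimum, and we do not decide in general whether it is attained.
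\end{rmk}

\section{Estimates in a single zone}\label{sec:local}

In this section $C$ and the constants in $O(\cdot)$ depend only on $m$, $\mu_1$, $\mu_2$, unless otherwise stated.

\subsection{Preliminaries}

Differentiating $v^2+(v')^2$ we find, for every $c$ satisfying \eqref{eq:sh},
\begin{equation}
\|U_c(s_2,s_1)\|\le e^{B|s_2-s_1|},\qquad B:=(1+\mu_2)/2.
\label{eq:trivial}
\end{equation}
On any interval of length at least $\ell$ we have the standard inequality
\begin{equation}
\|f^{(i)}\|_\infty\le C\bigl(\ell^{-i}\|f\|_\infty+\ell^{j-i}\|f^{(j)}\|_\infty\bigr),\qquad 0\le i\le j\le m.
\label{eq:interp}
\end{equation}
We also use the following fact. If a monotone function takes values in $[0,M]$, its left and right Riemann sums with step $\ell$ differ from its integral by $O(\ell M)$, even if the first and last pieces are discarded.

\head{The linearized rate}
Testing \eqref{eq:L0} with a multiple of $\sin(ks)$, and integrating by parts $j$ times for the opposite bound, we obtain
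\begin{equation}
C^{-1}\min_ja_j\le\Lambda_0(a;\nu)\le C\min_ja_j.
\label{eq:L0size}
\end{equation}
Rescaling the period gives $\Lambda_0(a;\nu)=\nu^{-1/2}\Psi(a_1/k,\dots,a_m/k^m)$, where $\Psi$ is nondecreasing and homogeneous of degree one. Hence
\begin{equation}
\Lambda_0(a;\nu)\le\Lambda_0(a;\nu')\le(\nu/\nu')^{(m+1)/2}\Lambda_0(a;\nu)\qquad\text{if }\nu'\le\nu.
\label{eq:L0nu}
\end{equation}

\head{Amplitude and phase}
We use the classical Ermakov--Milne variables. Given a positive function $w$ of class $C^2$ and a nontrivial solution of \eqref{eq:v}, set
\[
X:=v/w,\qquad Y:=wv'-w'v,\qquad r:=cw^2+ww''-w^{-2}.
\]
Then $X'=w^{-2}Y$ and $Y'=-(w^{-2}+r)X$. Writing $(X,Y)=\sqrt\EE\,(\sin\varphi,\cos\varphi)$, we get
\begin{equation}
(\log\EE)'=-r\sin2\varphi,\qquad\varphi'=w^{-2}+r\sin^2\varphi.
\label{eq:polar}
\end{equation}
The choice $w=c^{-1/4}$ gives Tarama's energy. The constant $w=\nu^{-1/4}$ gives $r=(c-\nu)/\sqrt\nu$ and the energy
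\[
H_\nu:=\sqrt\nu\,v^2+(v')^2/\sqrt\nu.
\]
We write $H(s):=H_{c(s)}(s)$. The energies $H_\nu$ and $H$ are equivalent to $v^2+(v')^2$, and
\begin{equation}
|(\log H)'|\le|c'|/(2\mu_1).
\label{eq:BV}
\end{equation}

\head{Scales}
To every small $\sigma>0$ we associate
\[
R:=\sigma^{-2\kappa},\qquad L:=R^{m+1},\qquad\xi:=L^{-3}=\sigma^{1/(2m)}.
\]
They satisfy
\begin{equation}
\sigma LR^m\le\xi,\qquad\xi L^2R^m=1/R,\qquad\sigma L\le1/R,\qquad\xi^{2m+2}\le\sigma/R=\sigma^{1+2\kappa}.
\label{eq:scales}
\end{equation}

\subsection{Slow zones: estimate from above}

\begin{lemma}\label{lem:up}
Let $\sigma$ be small enough, in terms of $m,\mu_1,\mu_2$. Let $s_1<s_2$, and let $a:[s_1,s_2+1/\xi]\to\QQ$ be nonincreasing with $\ep(a(s_1))\le\sigma$. Assume that on this interval $c$ is of class $C^m$ and satisfies \eqref{eq:sh} and $|c^{(j)}(s)|\le a_j(s)$ for all $j$. If $c\ge\nu\ge\mu_1$ on $[s_1,s_2]$, then every nontrivial solution of \eqref{eq:v} satisfies
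\[
\log\frac{H(s_2)}{H(s_1)}\le\int_{s_1}^{s_2}\Lambda_0(a(s);\nu)\,ds+C\sigma^{1+2\kappa}(s_2-s_1)+C\xi.
\]
\end{lemma}

\begin{proof}
\emph{Regularization.} Choose $j_0$ with $a_{j_0}(s_1)\le\sigma$, so that $|c^{(j_0)}|\le\sigma$ on the whole interval. By \eqref{eq:interp} with $\ell=1/\xi$, we have $|c^{(i)}|\le C\xi^i$ for $i\le j_0$.

Fix $K\in C_c^\infty((0,1))$ with integral $1$ and with vanishing moments of orders $1,\dots,m$. For $s\in[s_1,s_2+L]$ set
\[
g(s):=\int_0^1K(x)c(s+Rx)\,dx,\qquad h:=c-g.
\]
Taylor's formula gives $|h|\le C\sigma R^m$, and in particular $\mu_1/2\le g\le2\mu_2$. Moving derivatives onto $K$ gives $|g^{(i)}|\le C_i\sigma R^{j_0-i}$ for $i\ge j_0$. Therefore
\begin{equation}
|g^{(i)}|\le C\xi^i\quad(1\le i\le m),\qquad|g^{(m)}|\le C\sigma,\qquad|g^{(i)}|\le C_i\sigma/R\quad(i>m).
\label{eq:g}
\end{equation}

\emph{Choice of the energy.} Consider monomials $g^{z}g^{(i_1)}\cdots g^{(i_n)}$ with $z$ real and $i_1,\dots,i_n\ge1$, and call $i_1+\dots+i_n$ their weight. We look for $w=W_0+\dots+W_m$, where $W_0=g^{-1/4}$ and $W_l$ is a linear combination of monomials of weight $2l$. For $1\le l\le m$, the part of weight $2l$ of
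\[
\Theta:=gw^4+w^3w''-1
\]
is $4gW_0^3W_l$ plus an expression involving only $W_0,\dots,W_{l-1}$. Thus we can choose the $W_l$ recursively so that $\Theta$ contains only monomials of weight at least $2m+2$.

If such a monomial contains a derivative of order larger than $m$, it is $O(\sigma/R)$ by \eqref{eq:g}. Otherwise it is $O(\xi^{2m+2})$. In both cases it is $O(\sigma/R)$. Moreover $w=c^{-1/4}+O(\xi)$ and $w'=O(\xi)$. For this $w$ we thus have
\begin{equation}
\EE=(1+O(\xi))H,\qquad r=w^2h+w^{-2}\Theta=w^2h+O(\sigma/R),\qquad|r|\le C\sigma R^m.
\label{eq:r}
\end{equation}

\emph{Reduction to a Fourier coefficient.} Consider a block $[b,b+L]\subseteq[s_1,s_2]$, and let $k:=2\sqrt{c(b)}$. On the block $c=c(b)+O(\xi L)$, and hence $w^2=c(b)^{-1/2}+O(\xi L)$. By \eqref{eq:polar} there is a constant $\varphi_0$ such that $2\varphi(s)=ks+\varphi_0+O(\xi L^2)$. From \eqref{eq:polar}, \eqref{eq:r} and \eqref{eq:scales} we deduce that
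\begin{equation}
\log\frac{\EE(b+L)}{\EE(b)}=-\frac{S(h)}{\sqrt{c(b)}}+O\left(\frac{L\sigma}R\right),\qquad S(f):=\int_b^{b+L}f(s)\sin(ks+\varphi_0)\,ds.
\label{eq:block}
\end{equation}

Let $Df(s):=\frac12\bigl(f(s)-f(s+\pi/k)\bigr)$. A change of variable shows that $S(Df)=S(f)+O(\sup|f|)$. Since $\sigma R^m=L\sigma/R$, it follows that $S(h)=S(D^mh)+O(L\sigma/R)$. By \eqref{eq:g} we have $D^mg=O(\sigma)$ and $(D^mg)'=O(\sigma/R)$, so one integration by parts gives $S(D^mg)=O(L\sigma/R)$. Hence
\[
S(h)=S(f)+O(L\sigma/R),\qquad f:=D^mc.
\]

\emph{Periodization.} The operator $D$ does not increase the supremum norm, and $|Df|\le C\sup|f'|$. Thus, whenever $a_j(b)$ is finite, on the block we have
\[
|f^{(j)}|\le a_j(b),\qquad|f^{(i)}|\le Ca_j(b)\quad(0\le i<j).
\]
In particular $f=O(\sigma)$. Take $\chi\in C_c^\infty((b,b+L))$ with values in $[0,1]$, equal to $1$ on $[b+1,b+L-1]$, and with derivatives up to order $m$ bounded by $C$. The function
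\[
\tilde f(s):=\sum_{l\in\mathbb Z}(\chi f)(s+2\pi l/k)
\]
is $2\pi/k$-periodic. For each $s$, at most $kL/(2\pi)+1$ terms are nonzero, and derivatives of $\chi$ contribute to at most $C$ of them. Therefore $|\tilde f^{(j)}|\le(kL/(2\pi)+C)a_j(b)$ for every $j$.

The integral of $\tilde f(s)\sin(ks+\varphi_0)$ over one period is $S(\chi f)=S(f)+O(\sigma)$. By \eqref{eq:L0}, applied to a translate of $\pm\tilde f$,
\[
|S(f)|/\sqrt{c(b)}\le(L+C)\Lambda_0(a(b);c(b))+C\sigma.
\]
With \eqref{eq:L0size}, \eqref{eq:L0nu} and \eqref{eq:block}, this gives
\[
\log\frac{\EE(b+L)}{\EE(b)}\le L\Lambda_0(a(b);\nu)+CL\sigma^{1+2\kappa}.
\]

\emph{Conclusion.} We sum over consecutive blocks. The Riemann sum differs from the integral by $O(L\sigma)$. The last incomplete block contributes $O(L\sigma R^m)$ by \eqref{eq:r}. Both errors are $O(\xi)$, as is the error made in replacing $\EE$ by $H$ at $s_1$ and $s_2$.
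\end{proof}

\subsection{Slow zones: estimate from below}

Let $Z$ be an interval with endpoints $s_1<s_2$, and let $a:Z\to\QQ$. We say that the gain $\Gamma$ is \emph{available on $Z$ at level $\nu$} if, for all nonzero data at $s_1$, there is $c\in C^m([s_1,s_2])$ such that
\begin{itemize}
\item $c$ satisfies \eqref{eq:sh} and $|c^{(j)}(s)|\le a_j(s)$ on $Z$, and $c=\nu$ near both endpoints;
\item the solution of \eqref{eq:v} with the given data satisfies $H_\nu(s_2)\ge e^\Gamma H_\nu(s_1)$.
\end{itemize}
The gain $0$ is always available, and gains available on consecutive intervals add up.

For a constant $a$, a \emph{cell} of length $\ell$, level $\nu$ and gain $\Gamma$ is an $a$-admissible function on $[0,\ell]$, equal to $\nu$ near the endpoints, for which \emph{some} nontrivial solution satisfies $H_\nu(\ell)\ge e^\Gamma H_\nu(0)$.

\head{Phase matching}
If such a cell exists, then $\Gamma$ is available on every interval of length $\ell+\ell_0$, where $\ell_0:=\pi/\sqrt{\mu_1}$. Indeed, as long as $c=\nu$, the energy $H_\nu$ is constant and $\varphi'=\sqrt\nu$. After a pause shorter than $\ell_0$, the given solution becomes proportional to the initial data of the amplified one. We place the cell there, and set $c=\nu$ afterwards.

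\begin{lemma}\label{lem:low}
Let $\nu\in[\mu_1,\mu_2)$, and let $\sigma$ be small enough, in terms of $m,\mu_1,\mu_2,\nu$. Let $a:Z\to\QQ$ be nonincreasing with $\ep(a)\le\sigma$ on $Z$. Then the gain
\[
\int_Z\Lambda_0(a(s);\nu)\,ds-C\sigma^{1+2\kappa}|Z|-C\xi
\]
is available on $Z$ at level $\nu$, by means of functions with values in $[\nu,\nu+C\sigma]$.
\end{lemma}

\begin{proof}
We first construct a cell for a constant $a$ with $\ep(a)\le\sigma$. Choose $f$ that attains the supremum in \eqref{eq:L0} up to $\sigma/R$, and add a constant so that $\min f=0$. Each of $f,f',\dots,f^{(m-1)}$ has a zero in every period, and hence $|f^{(i)}|\le Ca_j$ for $0\le i\le j$. In particular $0\le f\le C\sigma$.

Take $\chi\in C_c^\infty((0,L))$ with values in $[0,1]$, equal to $1$ on $[R,L-R]$, and with $|\chi^{(i)}|\le C/R$ for $1\le i\le m$. Then $|(\chi f)^{(j)}|\le(1+C_1/R)a_j$ for some $C_1=C_1(m,\mu_1,\mu_2)$. Thus
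\[
c:=\nu+(1-C_1/R)\chi f
\]
is $a$-admissible for small $\sigma$.

We apply \eqref{eq:polar} with $w=\nu^{-1/4}$ to a solution with $2\varphi(0)=\pi$. Since $r=O(\sigma)$, we have $-\sin2\varphi(s)=\sin(ks)+O(\sigma L)$ on $[0,L]$. The gain of this cell is therefore
\[
\frac1{\sqrt\nu}\int_0^L(c(s)-\nu)\sin(ks)\,ds+O(\sigma^2L^2)=L\Lambda_0(a;\nu)+O\left(\frac{L\sigma}R+R\sigma+\sigma^2L^2\right),
\]
and the error is $O(L\sigma/R)$.

For the general case, we cut $Z$ into pieces of length $L+\ell_0$ and discard the last one. In each remaining piece we use phase matching, with the cell that corresponds to the value of $a$ at the right endpoint. The constraints hold by monotonicity. Each gain is $(L+\ell_0)\Lambda_0+O(L\sigma/R)$, and the Riemann sum differs from the integral by $O(L\sigma)=O(\xi)$.
\end{proof}

\subsection{The nonperturbative zone}

\begin{lemma}\label{lem:big}
Let $\sigma_*\in(0,1]$ and $\QQ_*:=[\sigma_*,+\infty]^m$. Then $\Lambda$ is continuous on $\QQ_*$. Moreover, for every $\eta>0$ there is a constant $C_\eta$, depending also on $\sigma_*$, such that the following statements hold for every interval $Z$ with endpoints $s_1<s_2$ and every nonincreasing $a:Z\to\QQ_*$.
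\begin{enumerate}
\item[(1)] If $c\in C^m(Z)$ satisfies \eqref{eq:sh} and $|c^{(j)}(s)|\le a_j(s)$ for all $j$, then
\[
\log\|U_c(s_2,s_1)\|^2\le\int_Z\Lambda(a(s))\,ds+\eta|Z|+C_\eta.
\]
\item[(2)] The gain $\int_Z\Lambda(a(s))\,ds-\eta|Z|-C_\eta$ is available on $Z$ at level $\mu_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in(0,1)$ we write $c_q:=\mu_1+(1-q)(c-\mu_1)$. Duhamel's formula gives
\begin{equation}
\|U_c(\ell,0)-U_{c_q}(\ell,0)\|\le q\mu_2\int_0^\ell\|U_{c_q}(\ell,s)\|\,\|U_c(s,0)\|\,ds.
\label{eq:duhamel}
\end{equation}
In the first three steps we fix a point $a\in\QQ_*$ and a small $\eta>0$, and we write $\Lambda$ for $\Lambda(a)$.

\emph{Step 1: upper bound near $a$.} Choose $\ell_1$ with $N(a,\ell_1)\le\ell_1(\Lambda+\eta)$. The points $b\le a/(1-q)$ form a neighborhood of $a$. If $c$ is $b$-admissible for such a $b$, then $c_q$ is $a$-admissible. All the matrices $U$ have determinant $1$, hence norm at least $1$. Thus \eqref{eq:duhamel} and \eqref{eq:trivial} give $N(b,\ell_1)\le\ell_1(\Lambda+2\eta)$ when $q$ is small. By subadditivity, in a neighborhood of $a$ we have
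\begin{equation}
N(b,\ell)\le\ell(\Lambda+2\eta)+2B\ell_1\qquad\forall\ell>0.
\label{eq:near-up}
\end{equation}

\emph{Step 2: creating a margin.} Let $\ell$ be large. Since $N(a,\ell)\ge\Lambda\ell$, there is an $a$-admissible $c$ with $\|U_c(\ell,0)\|\ge\frac12e^{\Lambda\ell/2}$. We now take $q:=e^{-2\eta\ell}$. Both $c$ and $c_q$ are $a$-admissible, so \eqref{eq:near-up} with $b=a$ applies to both factors in \eqref{eq:duhamel}. The right-hand side of \eqref{eq:duhamel} is therefore at most $\mu_2e^{2B\ell_1}\ell e^{-\eta\ell}e^{\Lambda\ell/2}$. For large $\ell$ we conclude that
\[
\|U_{c_q}(\ell,0)\|\ge\tfrac14e^{\Lambda\ell/2}.
\]

\emph{Step 3: lower bound near $a$.} Let $M\ge1$ be a constant, chosen below independently of $a$, $\eta$ and $\ell$. We assume that $\eta<1/(4M)$, and we set $\ell':=2M\eta\ell<\ell/2$. For large $\ell$ we have $\ell'\ge1$.

Let $\zeta:[0,\ell]\to[0,1]$ be smooth, equal to $0$ near the endpoints and to $1$ on $[\ell',\ell-\ell']$, with $|\zeta^{(i)}|\le C/\ell'$ for $1\le i\le m$. The function $y:=\exp(-2\eta\ell\zeta)$ takes values in $[q,1]$, and $|y^{(i)}|\le Cy/M$ for $1\le i\le m$. We set
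\[
\tilde c:=\mu_1+(1-y)(c-\mu_1).
\]
If $a_j$ is finite, \eqref{eq:interp} shows that $c-\mu_1$ and its derivatives up to order $j$ are bounded by $C(1+a_j)\le2Ca_j/\sigma_*$. Hence
\[
|\tilde c^{(j)}|\le(1-y)a_j+\frac{Cy}{M\sigma_*}a_j\le\left(1-\frac q2\right)a_j,
\]
provided that we choose $M:=2C/\sigma_*$. If $a_j=+\infty$, then $\tilde c^{(j)}$ is in any case bounded. It follows that $\tilde c$ is $b$-admissible for all $b$ in a neighborhood of $a$.

Moreover $\tilde c=\mu_1$ near the endpoints, and $\tilde c=c_q$ on $[\ell',\ell-\ell']$. By \eqref{eq:trivial},
\[
\|U_{\tilde c}(\ell,0)\|\ge e^{-4B\ell'}\|U_{c_q}(\ell,0)\|.
\]
Thus $\tilde c$ is a cell of level $\mu_1$ with gain at least $\ell(\Lambda-16BM\eta)-C$. This exceeds $(\ell+\ell_0)(\Lambda-17BM\eta)$ when $\ell$ is large. We fix such an $\ell$ and repeat the cell with phase matching. For every constant $b$ near $a$, and on every interval $Z$, we obtain the available gain
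\begin{equation}
|Z|(\Lambda-17BM\eta)-2B(\ell+\ell_0).
\label{eq:near-low}
\end{equation}

\emph{Step 4: conclusion.} From \eqref{eq:near-up} and \eqref{eq:near-low} we get
\[
\Lambda(a)-17BM\eta\le\Lambda(b)\le\Lambda(a)+2\eta
\]
for $b$ near $a$, which proves continuity. We cover the compact set $\QQ_*$ with finitely many of these neighborhoods and rename $\eta$. This yields a length $\ell_*$ such that, for every constant $b\in\QQ_*$, we have $N(b,\ell_*)\le\ell_*(\Lambda(b)+\eta)$, and the gain $\ell_*(\Lambda(b)-\eta)$ is available on intervals of length $\ell_*$.

Finally, we cut $Z$ into pieces of length $\ell_*$. In each piece we freeze $a$ at the left endpoint for (1), and at the right endpoint for (2). In the first and last pieces we use \eqref{eq:trivial} for (1), and the gain $0$ for (2). Since $0\le\Lambda\le2B$, the Riemann sums differ from the integral by $O(\ell_*)$.
\end{proof}

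\subsection{Proof of Proposition~\ref{prop:rate}}

Monotonicity is clear, and continuity follows from Lemma~\ref{lem:big}.

If $\sigma:=\ep(a)$ is small, we apply Lemmas~\ref{lem:up} and~\ref{lem:low} with constant $a$ and $\nu=\mu_1$ on an interval $[0,\ell]$. For the upper bound, the final piece of length $1/\xi$ is estimated by \eqref{eq:trivial}. Dividing by $\ell$ and letting $\ell\to+\infty$, we obtain (2) for small $\ep(a)$. By \eqref{eq:L0size}, we also obtain the bounds in (1) for small $\ep(a)$. For the other values of $\ep(a)$, both statements follow from monotonicity, from $\Lambda\le2B$, and from \eqref{eq:L0size}.

For (3), integration by parts shows that $\Psi(b_1,b_2)$ is the supremum of the mean value of $z(x)\cos x$, over the $2\pi$-periodic functions $z=f'$ with zero mean, $|z|\le b_1$ and $|z'|\le b_2$. We may replace $z$ by
\[
\tfrac14\bigl(z(x)+z(-x)-z(\pi-x)-z(\pi+x)\bigr).
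\]
Then $z(\pi/2)=0$, and the mean value equals $\frac2\pi\int_0^{\pi/2}z(x)\cos x\,dx$. This is at most
\[
\frac2\pi\int_0^{\pi/2}\min\{b_1,b_2x\}\sin x\,dx=\frac{2b_2}\pi\sin\left(\min\left\{\frac{b_1}{b_2},\frac\pi2\right\}\right).
\]
Mollifications of the corresponding trapezoidal wave approach equality, and \eqref{eq:sine} follows.\qed

\section{Estimates from above}\label{sec:above}

From now on, constants may depend also on $T$ and on the $\theta_j$, but never on $\lambda$.

\head{Rescaling and zones}
The function $v(s):=\lambda u_\lambda(s/\lambda)$ solves \eqref{eq:v} with coefficient $c(s/\lambda)$, and $E_\lambda=v^2+(v')^2$. The $j$-th derivative of this coefficient is bounded by the $j$-th component of
\[
a(s):=a_\lambda(s/\lambda),\qquad s\in(0,\lambda T].
\]
We write $\ep(s):=\ep(a(s))$. Then $F$, $I$, $J$ are the integrals over $(0,\lambda T]$ of $\Lambda(a)$, $\ep$, $\ep^{1+\kappa}$, respectively.

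Given a large integer $n_0$, we set $\sigma_*:=2^{-n_0}$ and consider the consecutive intervals
\[
Z_*:=\{s:\ep(s)>\sigma_*\},\qquad Z_n:=\{s:2^{-n-1}<\ep(s)\le2^{-n}\}\quad(n\ge n_0).
\]
In $Z_n$ we use the scales associated with $\sigma_n:=2^{-n}$, and in particular $\xi_n=2^{-n/(2m)}$. Since $\ep(s)\ge C^{-1}\lambda^{-m}$, only finitely many zones are nonempty, and for them $1/\xi_n\le C\lambda^{1/2}$. The errors in the lemmas of Section~\ref{sec:local} are controlled by
\begin{equation}
\sum_{n\ge n_0}\xi_n\le C,\qquad\sum_{n\ge n_0}\sigma_n^{1+2\kappa}|Z_n|\le C\sigma_*^\kappa J(\lambda),\qquad|Z_*|\le\sigma_*^{-2}J(\lambda).
\label{eq:errors}
\end{equation}

\head{Upper bound in $\PP$}
By \eqref{eq:trivial} we may assume that $\lambda$ is large, and we may ignore the interval $0\le s\le1$. By \eqref{eq:interp}, $|c'(t)|$ is bounded on $[T/2,T]$ uniformly in $c\in\PP$. By \eqref{eq:BV}, this interval changes the energy only by a bounded factor.

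It remains to consider $[1,\bar s]$ with $\bar s\le\lambda T/2$. On its intersection with $Z_*$ we use Lemma~\ref{lem:big}(1), with a parameter $\eta'$. On its intersection with $Z_n$ we use Lemma~\ref{lem:up} with $\nu=\mu_1$, first on compact subintervals and then by continuity. This is allowed because $1/\xi_n\le\lambda T/2$. The same energy $H$ is used in all the $Z_n$, so nothing is lost between them. Replacing $\Lambda_0$ by $\Lambda$ through Proposition~\ref{prop:rate}(2), and using \eqref{eq:errors}, we obtain
\[
G(c,\lambda)\le F(\lambda)+\bigl(C\sigma_*^\kappa+\eta'\sigma_*^{-2}\bigr)J(\lambda)+C(\sigma_*,\eta').
\]
Choosing first $\sigma_*$ and then $\eta'$ gives the upper bound in Theorem~\ref{thm:growth}(1). Since $J\le CF$, formula \eqref{eq:spectral} gives $\delta(c)\le\delta_*$.

\head{Upper bound in $\PP^0$}
Let $c\in\PP^0$ and $\nu:=c(0)$, and fix $\rho,\eta>0$. By \eqref{eq:L0size}, we can choose $n_0$ so that in every $Z_n$
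\[
\Lambda_0(a;\nu)\le\rho\qquad\text{and}\qquad C\sigma_n^{1+2\kappa}\le\eta\Lambda_0(a;\nu),
\]
where $C$ is the constant of Lemma~\ref{lem:up}. In $Z_*$ we have $\min\{\rho,\Lambda_0(a;\nu)\}\ge\rho'$ for some $\rho'>0$ independent of $\lambda$. By continuity there is $\tau\in(0,T/2]$ such that, on $[0,\tau]$,
\[
|c-\nu|\le\rho'\sqrt\nu,\qquad c\ge\nu':=\max\{\mu_1,\nu(1+\eta)^{-2/(m+1)}\}.
\]
In $Z_*\cap(0,\lambda\tau]$, equation \eqref{eq:polar} gives $(\log H_\nu)'\le\rho'$. In $Z_n\cap(0,\lambda\tau]$ we use Lemma~\ref{lem:up} with the lower bound $\nu'$, followed by \eqref{eq:L0nu}. The interval $[\tau,T]$ contributes a constant by \eqref{eq:BV}. Hence
\[
G(c,\lambda)\le(1+2\eta)F_\rho(\lambda;\nu)+C(c,\rho,\eta).
\]
Since $\rho$ and $\eta$ are arbitrary, $\delta(c)\le\delta_0(c(0))$.

\section{Counterexamples}\label{sec:counter}

We first amplify one frequency on an initial interval. We then connect the result to a given speed, and finally apply Baire's theorem. In this section $E_\lambda$ is the energy of the solution with $u_\lambda(0)=0$ and $u_\lambda'(0)=1$.

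\subsection{Amplification of one frequency}

Let $S\in(0,\lambda T]$ and $\eta\in(0,1)$. We use Lemma~\ref{lem:big}(2) on $Z_*\cap(0,S]$, and Lemma~\ref{lem:low} with $\nu=\mu_1$ on each $Z_n\cap(0,S]$. By \eqref{eq:errors} and Proposition~\ref{prop:rate}(2), with $\sigma_*$ and $\eta'$ chosen as in Section~\ref{sec:above}, the gain
\begin{equation}
\int_0^S\Lambda(a(s))\,ds-\eta J(\lambda)-C_\eta
\label{eq:gain}
\end{equation}
is available on $(0,S]$ at level $\mu_1$. Taking $S=\lambda T$ completes the proof of Theorem~\ref{thm:growth}(1).

For continuous speeds we need oscillations of small amplitude. Let $\nu\in[\mu_1,\mu_2)$, let $\sigma_*$ be small enough, and set $\rho:=\Lambda_0(\sigma_*,\dots,\sigma_*;\nu)$. We now use Lemma~\ref{lem:low} in all zones. In $Z_*$ we replace $a$ by the smaller constant $(\sigma_*,\dots,\sigma_*)$. By \eqref{eq:L0size}, the error per unit length in each zone is at most $C\sigma_*^{2\kappa}$ times the main term. Thus the gain
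\begin{equation}
(1-\eta)\int_0^S\min\{\rho,\Lambda_0(a(s);\nu)\}\,ds-C
\label{eq:gain0}
\end{equation}
is available on $(0,S]$ at level $\nu$, by means of functions with values in $[\nu,\nu+C\sigma_*]$.

\subsection{Connection to a dense set of speeds}

Let $\mathcal D$ be the set of $c_0\in\PP\cap C^m([0,T])$ with $c_0(0)<\mu_2$. This set is dense in both $\PP$ and $\PP^0$. Indeed, if $c\in\PP$ and $q\in(0,1)$, then
\[
t\mapsto\mu_1+(1-q)\bigl(c(qT+(1-q)t)-\mu_1\bigr)
\]
belongs to $\mathcal D$, because $qT+(1-q)t\ge t$ and the $\theta_j$ are nonincreasing. As $q\to0$, it converges to $c$ in $\PP$, and also in $\PP^0$ if $c\in\PP^0$.

\begin{lemma}[Connection at bounded cost]\label{lem:connect}
Let $c_0\in\mathcal D$, $\tau\in(0,T)$ and $\nu\in[\mu_1,\mu_2]$. There is a constant $C_0$ such that, whenever $I(\lambda)\ge C_0$, there exist $S\in(0,\lambda\tau)$ and $\gamma\in C^m([S,\lambda T])$ with the following properties.
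\begin{enumerate}
\item[(1)] $\gamma=\nu$ near $S$, and $\gamma(s)=c_0(s/\lambda)$ for $s\ge\lambda\tau$.
\item[(2)] On $[S,\lambda\tau]$, the values of $\gamma$ lie in the convex hull of $\{\nu\}\cup c_0([0,\tau])$.
\item[(3)] $|\gamma^{(j)}(s)|\le a_j(s)$ for all $j$ and all $s\in[S,\lambda T]$.
\item[(4)] The total variation of $\gamma$ and the integral $\int_S^{\lambda T}\ep(s)\,ds$ are at most $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth nondecreasing $\chi:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Let $M$ be a large constant, depending on $c_0$, $\chi$, $m$ and $\mu_2$.

Let $n$ be the largest integer in $[1,\lambda\tau]$ with $\ep(n)\ge M/\lambda$, or $n:=0$ if there is none. For $s\ge n+1$, either $\ep(s)<M/\lambda$, or $s\ge\lambda\tau$ and $\ep(s)\le\theta_m(\tau)/\lambda$. Hence
\[
\int_n^{\lambda T}\ep(s)\,ds\le1+T\max\{M,\theta_m(\tau)\}.
\]
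If $I(\lambda)$ is large, then $\sum_{l=2}^{n-1}\ep(l)\ge\int_2^n\ep(s)\,ds$ is large as well. So there is a largest integer $S\ge1$ such that
\[
V:=\sum_{l=S+1}^{n-1}\ep(l)\ge M.
\]
By maximality $V\le M+1$, and therefore $\int_S^n\ep(s)\,ds\le M+2$.

Let $\nu_1:=c_0(n/\lambda)$. On $[S,n-1]$ we define $\gamma$ by $\gamma(S)=\nu$ and
\[
\gamma'(s)=\frac{\nu_1-\nu}{V}\,\ep(l)\chi'(s-l+1)\qquad\text{for }s\in[l-1,l],\quad S<l<n.
\]
Thus $\gamma$ moves monotonically from $\nu$ to $\nu_1$. For large $M$, on $[l-1,l]$ we have $|\gamma^{(j)}(s)|\le\ep(l)\le a_j(s)$. On $[n-1,n]$ we set
\[
\gamma(s):=\nu_1+\chi(s-n+1)\bigl(c_0(s/\lambda)-\nu_1\bigr).
\]
Here $c_0(s/\lambda)-\nu_1$ and its first $m$ derivatives in $s$ are bounded by $C(c_0)/\lambda$. For large $M$ we get $|\gamma^{(j)}(s)|\le M/\lambda\le\ep(n)\le a_j(s)$. Finally, we set $\gamma(s):=c_0(s/\lambda)$ for $s\ge n$. Properties (1)--(4) follow.
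\end{proof}

We now join $\gamma$ to a function that realizes \eqref{eq:gain} or \eqref{eq:gain0} on $(0,S]$, and return to the variable $t$. By property (4) and \eqref{eq:BV}, the energy changes by a bounded factor after $S$, and the integrals over $(S,\lambda T]$ are bounded. Recalling that $J\le CF$, we obtain the following result.

\begin{prop}[Approximation by amplifying speeds]\label{prop:act}
Let $c_0\in\mathcal D$, $\eta\in(0,1)$ and $\tau\in(0,T)$.
\begin{enumerate}
\item[(1)] For every neighborhood of $c_0$ in $\PP$ there is a constant $C$ such that, whenever $I(\lambda)\ge C$, the neighborhood contains a speed with
\[
\min_{[\tau,T]}\log E_\lambda\ge(1-\eta)F(\lambda)-C.
\]
\item[(2)] For every neighborhood of $c_0$ in $\PP^0$ there are $\rho>0$ and $C$ such that, whenever $I(\lambda)\ge C$, the neighborhood contains a speed with $c(0)=c_0(0)$ and
\[
\min_{[\tau,T]}\log E_\lambda\ge(1-\eta)F_\rho(\lambda;c_0(0))-C.
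\]
\end{enumerate}
\end{prop}

\begin{proof}
We may decrease $\tau$. For (1) we take $\nu=\mu_1$. The resulting speed equals $c_0$ on $[\tau,T]$, so it belongs to the given neighborhood when $\tau$ is small. For (2) we take $\nu=c_0(0)$. Then, in addition, the uniform distance from $c_0$ is at most $C\sigma_*$ plus the oscillation of $c_0$ on $[0,\tau]$. This is as small as we wish, independently of $\lambda$.
\end{proof}

\subsection{Residual sets}

Convergence in $\PP$ implies convergence in $L^1((0,T))$. Therefore $E_\lambda$ depends continuously on $c$ and on $\lambda$, uniformly in $t$.

\head{Proof of Theorem~\ref{thm:growth}(2)}
For $l\ge2$, consider the set of $c\in\PP$ such that
\[
\min_{[T/l,T]}\log E_{\lambda_n}>(1-1/l)F(\lambda_n)\qquad\text{for some }n\ge l.
\]
It is open, and it is dense by Proposition~\ref{prop:act}(1). On the intersection of these sets the limsup in the statement is at least $1$. It is at most $1$ by statement (1).\qed

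\head{Proof of Theorem~\ref{thm:loss}}
The upper bounds were proved in Section~\ref{sec:above}. We treat the two classes together, setting $d(c):=\delta_*$ in $\PP$ and $d(c):=\delta_0(c(0))$ in $\PP^0$. By \eqref{eq:L0nu}, the function $\delta_0$ is either continuous and finite, or identically $+\infty$. Hence
\[
d_l(c):=\min\{d(c),l\}-1/l
\]
is continuous in $c$. For $l\ge2$, let $\mathcal O_l$ be the open set of speeds such that
\begin{equation}
\min_{[T/l,T]}\log E_\lambda>2d_l(c)\log\lambda\qquad\text{for some }\lambda\in\Sigma\text{ with }\lambda>l.
\label{eq:Ol}
\end{equation}

We claim that every $c_0\in\mathcal D$ lies in the closure of $\mathcal O_l$. If $d(c_0)=0$, then $c_0\in\mathcal O_l$ by \eqref{eq:BV}. If $d(c_0)>0$, we apply Proposition~\ref{prop:act} with $\eta$ small. We do so along a sequence in $\Sigma$ that realizes the limsup of $F/\log\lambda$, or of $F_\rho/\log\lambda$, respectively. Along this sequence $I(\lambda)\to+\infty$, and the claim follows. Thus $\bigcap_l\mathcal O_l$ is residual, and on this set $\delta(c)\ge d(c)$ by \eqref{eq:spectral}.

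To prove (3), let $c$ belong to this set, with $d(c)>0$. Choose $l_i\to+\infty$ and corresponding frequencies $\lambda_i\ge2^i$ in \eqref{eq:Ol}, with $\lambda_{i+1}\ge\lambda_i+2$. The strict inequality persists in a neighborhood of $\lambda_i$ of radius less than $1$. Let $e_i$ be a unit vector in the spectral subspace of $A^{1/2}$ associated with this neighborhood. We take
\[
u_0:=0,\qquad u_1:=\sum_ib_ie_i,
\]
where $b_i:=1/i$ if $d(c)$ is finite, and $b_i:=\lambda_i^{-d_{l_i}(c)/2}$ otherwise. The data have the required regularity. For $t>0$ and $0\le\delta<d(c)$, the norm in $\HH^{1-\delta}\times\HH^{-\delta}$ of the $i$-th component of $(u(t),u'(t))$ is eventually at least a positive constant times $b_i\lambda_i^{d_{l_i}(c)-\delta}$. This tends to $+\infty$.

The last assertion holds because $F$ and each $F_\rho$ are comparable with $I$.\qed

\section{The case of two derivatives}\label{sec:cor}

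Let $\omega_\lambda:=\omega(1/\lambda)$ and $\psi_\lambda:=\psi(1/\lambda)$. For $t\ge1/\lambda$, monotonicity gives
\begin{equation}
\lambda\ep(a_\lambda(t))\le\min\left\{\lambda,\frac{\omega_\lambda}t,\frac{\omega_\lambda^2e^{\psi_\lambda}}{\lambda t^2}\right\}.
\label{eq:three}
\end{equation}
The right-hand side changes its expression at $t_1:=\omega_\lambda/\lambda$ and $t_2:=t_1e^{\psi_\lambda}$. Its integrals over $(0,t_1)$, $(t_1,t_2)$ and $(t_2,+\infty)$ are $\omega_\lambda$, $\omega_\lambda\psi_\lambda$ and $\omega_\lambda$.

\head{Proof of Corollary~\ref{cor:iff}}
Since $I(\lambda)\le2I(\lambda')$ for $\lambda\le\lambda'\le2\lambda$, Theorem~\ref{thm:loss} reduces the problem to deciding when $I(\lambda)=O(\log\lambda)$ for all large $\lambda$. This is true if $\omega$ is bounded. It is also true if $\omega(1+\psi)\le K|\log t|$, because $I(\lambda)\le1+\omega_\lambda(2+\psi_\lambda)$.

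Conversely, assume that $I(\lambda)\le K\log\lambda$ for large $\lambda$, and that $\omega$ is unbounded. Given a small $\tau$, set $\lambda:=\omega(\tau)e^{\psi(\tau)}/\tau$. For $t\le\tau$, both $\theta_1(t)$ and $\theta_2(t)/\lambda$ are at least $\omega(\tau)/t$. Therefore
\[
\omega(\tau)(1+\psi(\tau))=\int_0^\tau\min\left\{\lambda,\frac{\omega(\tau)}t\right\}dt\le K\bigl(\log\omega(\tau)+\psi(\tau)+|\log\tau|\bigr).
\]
Since $\omega(\tau)\to+\infty$, the first two terms on the right can be absorbed on the left. Thus $\omega(\tau)(1+\psi(\tau))\le2K|\log\tau|$ for small $\tau$.\qed

\head{Proof of Corollary~\ref{cor:model}}
We have $a_1=\omega(t)/(\lambda t)$ and $a_2=a_1^2e^{\psi(t)}$. By Proposition~\ref{prop:rate}, when $a_1\to0$ and $a_2/a_1\to+\infty$,
\begin{equation}
\Lambda(a)\sim\frac{a_1}{\pi\mu_1},\qquad\min\{\rho,\Lambda_0(a;\nu)\}\sim\frac{a_1}{\pi\nu}.
\label{eq:asym}
\end{equation}
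Both quantities are always $O(\ep(a))$. In each case below, this and \eqref{eq:three} justify dominated convergence.

\emph{Case $p=0$.} The interval $(0,1/\lambda)$ contributes $O(1)$. In the rest we set $t=\lambda^{-x}$ with $x\in(0,1)$. Then $a_1\to0$ and $a_2/a_1=\alpha\lambda^{(1+\beta)x-1}$. Hence $\lambda t\Lambda(a)$ tends to $\alpha/(\pi\mu_1)$ if $x>1/(1+\beta)$, and to $0$ if $x<1/(1+\beta)$. It follows that
\[
\frac{F(\lambda)}{\log\lambda}\to\frac{\alpha\beta}{\pi\mu_1(1+\beta)}.
\]
The same computation applies to $F_\rho$, with $\nu$ in place of $\mu_1$.

\emph{Case $0<p<1$.} The times outside $(t_1,t_2)$ contribute $O(\omega_\lambda)=o(\log\lambda)$. In $(t_1,t_2)$ we have $|\log t|\sim\log\lambda$ uniformly, so that $\omega(t)\sim\omega_\lambda$ and $\psi(t)\sim\psi_\lambda$. We set $t=t_1e^{x\psi_\lambda}$. For every $x\in(0,1)$ we have $a_1\to0$ and $a_2/a_1\to+\infty$. By \eqref{eq:asym},
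\[
F(\lambda)\sim\frac{\omega_\lambda\psi_\lambda}{\pi\mu_1}=\frac{\alpha\beta}{\pi\mu_1}\log\lambda,\qquad F_\rho(\lambda;\nu)\sim\frac{\alpha\beta}{\pi\nu}\log\lambda.
\]

\emph{Case $p=1$.} We set $t=t_1x$, where now $t_1=\alpha\log\lambda/\lambda$. For every $x>0$ we have $a_\lambda(t)\to(1/x,e^\beta/x^2)$. Since $\Lambda$ is continuous,
\[
\frac{F(\lambda)}{\log\lambda}\to\alpha\int_0^\infty\Lambda\Bigl(\frac1x,\frac{e^\beta}{x^2}\Bigr)dx,
\]
and this limit is positive and finite by Proposition~\ref{prop:rate}(1). On the other hand,
\[
\limsup_{\lambda\to+\infty}\frac{F_\rho(\lambda;\nu)}{\log\lambda}\le\alpha\int_0^\infty\min\Bigl\{\rho,\frac{Ce^\beta}{x^2}\Bigr\}dx,
\]
which tends to $0$ as $\rho\to0$. Hence $\delta_0(\nu)=0$.\qed

\end{document}
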